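# Best constants in the stability of the weighted Heisenberg uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam, Lu and Russanov proved that the deficit in the Heisenberg uncertainty principle with a monomial weight controls the squared distance to the Gaussians, with constant 1. We find the best constant for homogeneous weights on arbitrary open cones. It is the minimum of an angular spectral gap and a radial constant. The radial constant is defined by an explicit scalar equation and is strictly larger than the value 2 given by the sharp Poincaré inequality. We also find the best constants in the "stability of the stability" inequality for monomial weights, and we improve the known stability constant for a range of Caffarelli–Kohn–Nirenberg inequalities. Finally, for the variance form of the uncertainty principle in $\mathbb R^N$, $N\ge2$, we show that the best stability constant is $e/(e-1)$.

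## 1. Introduction

### 1.1 Setting

Let $\Sigma\subset\mathbb R^N$ be an open cone. Let $w$ be continuous and positive on $\Sigma$, homogeneous of degree $\alpha\ge0$, and integrable on $\Omega=\Sigma\cap S^{N-1}$. Put $D=N+\alpha$.

The main example is the monomial weight $x^A=\prod x_i^{\alpha_i}$ on $\{x:x_i>0\text{ if }\alpha_i>0\}$. It is *full* if all $\alpha_i>0$, and *partial* otherwise. For $N=1$ we consider only monomial weights.

Write $\|\cdot\|$ for the norm of $L^2(\Sigma,w\,dx)$ and $d(u,X)=\inf_{v\in X}\|u-v\|$. Let $S$ be the completion of the compactly supported Lipschitz functions on $\mathbb R^N$ under $\|\nabla u\|+\|xu\|$. For monomial weights, even reflection and mollification show that this is the space used in [1]. As in [1–5], functions are real-valued unless stated otherwise.

The deficit
$$\delta(u)=\|\nabla u\|\,\|xu\|-\tfrac D2\|u\|^2$$
is nonnegative and vanishes exactly on $E=\{ce^{-\beta|x|^2}:c\in\mathbb R,\ \beta>0\}$. Let $C_1$ be the best constant in
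$$\delta(u)\ge C_1\,d(u,E)^2,\qquad u\in S. \tag{1}$$
Let $F$ be the set of equality cases of (1), and let $C_2$ be the best constant in
$$\delta(u)-C_1\,d(u,E)^2\ge C_2\,d(u,F)^2,\qquad u\in S. \tag{2}$$
Inequalities (1) and (2) are the subjects of Questions 2 and 1 of [1], respectively.

### 1.2 The best previous results

* After work of McCurdy–Venkatraman [7] and Fathi [8], Cazacu, Flynn, Lam and Lu [2] proved $C_1=1$ for $w=1$ on $\mathbb R^N$.
* Lam, Lu and Russanov [1, Theorems 1.8–1.10] proved $C_1\ge1$ for monomial weights, with equality for partial weights. They also bounded $\delta(u)-d(u,E)^2$ below by the squared distance to $\{(c+b\cdot x)e^{-\beta|x|^2}\}$. Their constant is $1/2$ in general and $1$ for $w=1$. In [3] they extended $C_1\geq1$ to log-concave homogeneous weights on convex cones.
* In [4] the same authors proved that the Gaussian measure with a full monomial weight has spectral gap 2. Inserted into the argument of [1], this gives $C_1\ge2$. Exact spectral expansions of the Poincaré deficit are given in [4, 6]. For full weights, the next term controls the distance to $\{(c+\sum b_ix_i^2)e^{-\beta|x|^2}\}$. For $N\ge2$ this set is strictly larger than $F$, so that term does not bound $C_2$.
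* Do, Lam, Lu and Nguyen [5] proved the radial Poincaré inequality with sharp constant 2 in every real dimension. They deduced stability estimates for the $L^2$ Caffarelli–Kohn–Nirenberg (CKN) inequalities.

The bounds from [1–5] come from a Poincaré inequality at one fixed scale. That method cannot give a constant above 2 in (1). We go further by using the infimum over scales in $d(u,E)$, which makes the problem nonlinear.

### 1.3 New results

Put
$$s=\frac D2,\qquad c_k=\frac{s(s+1)\cdots(s+k-1)}{k!},\qquad p=\Big(\frac s{s+1}\Big)^{s+1},$$
so that $\sum_{k\ge0} c_k\tau^k=(1-\tau)^{-s}$. The number $p$ increases with $s$, and $p<1/e$. For $1<K\le2$ define
$$\Psi_D(K)=\max_{0<\tau<1}\ (1-\tau)^s\sum_{k\text{ odd}}\frac{c_k\tau^k}{K-k}. \tag{3}$$
Define $\kappa_D$, and $K_D(\theta)$ for $0<\theta\le1$, as the unique solutions in $(1,2)$ of
$$\kappa_D\Psi_D(\kappa_D)=1,\qquad \theta\,\Psi_D(K_D(\theta))=1 .$$
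Section 2 justifies these definitions and shows that $2.35<2\kappa_D<2e/(e-1)$ for all $D\ge1$.

Let $u_{\rm rad}(r)$ be the mean of $u(r\,\cdot)$ over $(\Omega,w\,dS)$, and let $u_\perp=u-u_{\rm rad}$. For $N\ge2$ define $\gamma\ge0$ by
$$\gamma(\gamma+D-2)=\mu:=\inf\left\{\frac{\int_\Omega|\nabla_SY|^2w\,dS}{\int_\Omega Y^2w\,dS}:\ Y\in{\rm Lip}(S^{N-1}),\ \int_\Omega Yw\,dS=0\right\}.$$
For $N=1$ put $\gamma=1$ on $\mathbb R$, and $\gamma=\infty$ on $(0,\infty)$, where $u_\perp=0$.

**Theorem 1.** *For every weight as above,*
$$C_1=\min\{\gamma,\ 2\kappa_D\}.$$
*More precisely,*
$$\delta(u)\ge 2\kappa_D\,d(u_{\rm rad},E)^2+\gamma\|u_\perp\|^2, \tag{4}$$
*and both constants are optimal. If $\gamma>2\kappa_D$, then equality holds in (1) exactly on $E$ and on the multiples of dilates of*
$$U(x)=e^{-|x|^2/2}\sum_{k\text{ odd}}\frac{\tau_0^{k/2}}{\kappa_D-k}\,L_k^{(s-1)}(|x|^2).$$
*Here $L_k^{(s-1)}$ is the Laguerre polynomial and $\tau_0$ is the unique maximum point in (3) for $K=\kappa_D$.*

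No convexity or log-concavity is assumed. Since $d(u,E)^2=d(u_{\rm rad},E)^2+\|u_\perp\|^2$, inequality (4) strengthens [1, Theorem 1.8] for every monomial weight, including $w=1$. As another example, an unweighted planar sector of opening $\omega\le\pi$ has $C_1=\min\{\pi/\omega,2\kappa_2\}$, where $2\kappa_2\approx2.62$.

For a monomial weight, let $\mathcal H_\ell$ be the space of homogeneous polynomials $h$ of degree $\ell$ that are even in each $x_i$ with $\alpha_i>0$ and satisfy $\operatorname{div}(x^A\nabla h)=0$.

**Theorem 2.** *For monomial weights the best constants are as follows.*

| | weight | $\gamma$ | $C_1$ | $C_2$ |
|---|---|---|---|---|
| (a) | partial, $N\ge2$ | $1$ | $1$ | $1$ |
| (b) | $w=1$, $N=1$ | $1$ | $1$ | $2K_1(\frac12)-1\in(1.18,\,1.20)$ |
| (c) | full, $N\ge2$ | $2$ | $2$ | $2K_D(1)-2\in[\frac49,\frac2e)$ |
| (d) | full, $N=1$ | $\infty$ | $2\kappa_D$ | not considered |

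*In cases (a)–(c), $F=\{(c+h)e^{-\beta|x|^2}:c\in\mathbb R,\ h\in\mathcal H_\gamma,\ \beta>0\}$.*

The values of $C_1$ in (a)–(c) are known or follow readily from [1, 4]. Case (a) raises the constant $1/2$ of [1, Theorem 1.9] to 1, and needs only linear spectral theory. The substantially new entries are $C_2$ in (b) and (c), and $C_1$ in (d). In particular, the constant 1 in the second inequality of [1, Theorem 1.10] is not optimal on the line.

**Corollary 3.** *Let $N\ge2$, $\sigma=b+1-a>0$ and $\nu=N-2-2b\ge0$. Put*
$$D=2+\frac{2\nu}\sigma,\qquad \Gamma=\frac{\sqrt{\nu^2+4(N-1)}-\nu}2 .$$
*The best constant $C$ for which*
$$\Big(\int\frac{|\nabla u|^2}{|x|^{2b}}\Big)^{\frac12}\Big(\int\frac{u^2}{|x|^{2a}}\Big)^{\frac12}-\frac{\nu+\sigma}2\int\frac{u^2}{|x|^{a+b+1}}\ \ge\ C\inf_{c\in\mathbb R,\,\beta>0}\int\frac{|u-ce^{-\beta|x|^\sigma}|^2}{|x|^{a+b+1}}$$
*holds on $C_c^\infty(\mathbb R^N\setminus\{0\})$ is $C=\min\{\Gamma,\sigma\kappa_D\}$.*

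This inequality is proved in [5, Theorem 1.1(i)] with the constant $\min\{\Gamma,\sigma\}$, which is stated there to be sharp. That value comes from a sharp Poincaré inequality. Corollary 3 shows that it is not optimal in the displayed inequality when $\Gamma>\sigma$, for example when $b=0<a<1$.

Our last result concerns complex-valued functions. Let $x^A$ be partial, and write $x=(y,z)$, where $y\in\mathbb R^m$ collects the unweighted variables. For $a,\xi\in\mathbb R^m$ put $T_{a,\xi}u=e^{i\xi\cdot y}u(y-a,z)$. Define
$$\delta^{\rm var}(u)=\inf_{a,\xi}\delta(T_{a,\xi}u),\qquad \mathcal G=\{c\,T_{a,\xi}e^{-\beta|x|^2}:c\in\mathbb C,\ \beta>0,\ a,\xi\in\mathbb R^m\}.$$
For $w=1$ and $\|u\|=1$, $\delta^{\rm var}(u)$ is the usual deficit $\Delta x\,\Delta p-N/2$, formed with the standard deviations of position and momentum. The arguments of [1, 2] give $\delta^{\rm var}(u)\ge d(u,\mathcal G)^2$.

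**Theorem 4.** *For every partial monomial weight and every complex-valued $u\in S$,*
$$\delta^{\rm var}(u)\ge\frac e{e-1}\,d(u,\mathcal G)^2 .$$
*If $m\ge2$, the constant is optimal, and equality holds for $u=(y_1+iy_2)e^{-|x|^2/2}$.*

We do not determine the best constant when $m=1$.

The reduction to an additive deficit by scaling is taken from [2], and we separate variables as in [4, 5]. Viewing dilated Gaussians as coherent states is classical [11]. The new ingredients are Proposition 5 and Lemma 8.

## 2. The constants

Let $q=1/(s+1)$. The function $s\tau(1-\tau)^s$ has maximum $p$, attained at $\tau=q$, and the terms with $k\ge3$ in (3) are negative. Moreover
$$\frac{c_kq^k}{c_1q}=\frac1{k!}\prod_{j=1}^{k-1}\frac{s+j}{s+1}\le\frac1k,\qquad \sum_{k\ge3\text{ odd}}\frac1{k(k-2)}=\frac12 .$$
Taking $\tau=q$ for the lower bound, we obtain
$$p\Big(\frac1{K-1}-\frac12\Big)\le\Psi_D(K)<\frac p{K-1}.$$
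The maximum in (3) is attained, because the function is positive at $q$ and has nonpositive upper limit at both endpoints.

Both $1/(K-k)$ and $K/(K-k)$ are strictly decreasing in $K$. Hence $\Psi_D(K)$ and $K\Psi_D(K)$ are strictly decreasing. They are continuous, tend to $\infty$ as $K\downarrow1$, and are less than 1 at $K=2$. So $\kappa_D$ and $K_D(\theta)$ are well defined.

Whenever $\theta\Psi_D(K)=1$, the bounds above give
$$\frac{2\theta p}{2+\theta p}\le K-1<\theta p . \tag{5}$$
Since $p=3^{-3/2}$ for $D=1$ and $p=1/4$ for $D=2$, the numerical bounds in Section 1.3 follow from (5).

## 3. The key inequality

**Proposition 5.** *Let $s=D/2>0$, $1<K<2$, $0<\theta\le K$ and $\theta\Psi_D(K)=1$. For a real sequence $(a_k)_{k\ge0}$ with $\sum ka_k^2<\infty$, put*
$$f(t)=(1-t^2)^{s/2}\sum_{k\ge0}\sqrt{c_k}\,a_kt^k,\qquad M=\sup_{-1<t<1}|f(t)| .$$
*Then*
$$M^2\ge a_0^2-\frac1\theta\sum_{k\ge1}(k-K)a_k^2. \tag{6}$$
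*The maximum point $\tau_0$ in (3) is unique. Equality holds in (6) if and only if $a$ is a multiple of $(1,0,0,\dots)$ or of the sequence*
$$a_k^*=\frac{\theta\sqrt{c_k\tau_0^k}}{K-k}\quad(k\text{ odd}),\qquad a_k^*=0\quad(k\text{ even}).$$

The right side of (6) is positive only in the directions $a_0$ and $a_1$. For each ratio $a_0:a_1$, we test $f$ at one or two suitably chosen points.

### 3.1 Notation

Put $\Lambda=\theta/(K-1)$, and $\lambda_k=\theta/(k-K)$ for $k\ge2$. Then (6) reads
$$a_0^2+\frac{a_1^2}\Lambda\le W:=M^2+\sum_{k\ge2}\frac{a_k^2}{\lambda_k}. \tag{7}$$
By (5), $\theta\le K<1/(1-p)<8/5$. Hence
$$\lambda_2\le4,\qquad\lambda_3\le\tfrac87,\qquad\lambda_4\le\tfrac23,\qquad\lambda_k\le\tfrac12\quad(k\ge5). \tag{8}$$
If $s\le2$, then $p\le8/27$ and $K<27/19$, so
$$\lambda_2\le\tfrac{27}{11},\qquad\lambda_k\le\tfrac{27}{49}\quad(k\ge4). \tag{9}$$

Let $\rho_k=1+\lambda_k$ for odd $k\ge3$, and $\rho_k=1$ otherwise. Define
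$$G(\tau)=\frac{(1-\tau)^{-s}}\tau+\sum_{k\ge3\text{ odd}}\lambda_kc_k\tau^{k-1}=\sum_{k\ge0}\rho_kc_k\tau^{k-1}.$$
The equation $\theta\Psi_D(K)=1$ says that $G\ge\Lambda s$ on $(0,1)$, with equality exactly at the maximum points of (3). Since $G$ is strictly convex, there is only one such point $\tau_0$. Both summands of $G$ increase on $[q,1)$, so $\tau_0\le q$.

Put $b_k=c_k\tau_0^k$ and $t_0=\sqrt{\tau_0}$. The relations $G(\tau_0)=\Lambda s$ and $G'(\tau_0)=0$ become
$$\sum_{k\ge0}\rho_kb_k=\Lambda b_1,\qquad\sum_{k\ge0}(k-1)\rho_kb_k=0. \tag{10}$$
The bound $\tau_0\le q$ gives
$$b_k\le\frac{1-q}{k!}\prod_{i=1}^{k-2}(1+iq)\qquad(k\ge2). \tag{11}$$

For a real random variable $Z$ with finitely many values and $0<|Z|<1/t_0$, write $m_j=\mathbb EZ^j$ and
$$n(Z)=\mathbb E\big[Z^{-2}(1-\tau_0Z^2)^{-s}\big]=\sum_{k\ge0}b_km_{2k-2},\qquad R(Z)=n(Z)+\sum_{k\ge2}\lambda_kb_km_{k-1}^2 .$$

### 3.2 Choice of the test points

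**Lemma 6.** *For every $y\ge0$ there is such a $Z$ with $m_{-1}=y$ and*
$$R(Z)\le y^2+\Lambda b_1, \tag{12}$$
*with strict inequality if $y>0$. For $y=0$ one can take $Z=\pm1$ with equal probabilities.*

*Proof.* **Step 1: constant variables.** If $Z\equiv z>0$, then $y=1/z$ and
$$R(Z)-y^2=b_1+\sum_{k\ge2}(1+\lambda_k)b_kz^{2k-2}.$$
This increases with $z$. So if (12) holds strictly for one constant $z_0$, then all $y\ge1/z_0$ are covered. It remains to cover $0\le y\le1/z_0$ by a family that ends at the constant $z_0$.

**Step 2: a general bound.** Put $\Delta_j=\mathbb E[Z^{2j}-1-j(Z^2-1)]$. Thus $\Delta_{-1}=\mathbb E(Z^{-1}-Z)^2$ and $\Delta_0=\Delta_1=0$. Use $m_{k-1}^2\le m_{2k-2}$ for odd $k$, and then both identities in (10). This gives
$$R(Z)-\Lambda b_1\le\mathbb E(Z^{-1}-Z)^2+\sum_{k\ge3}\rho_kb_k\Delta_{k-1}+\sum_{k\ge2\text{ even}}\lambda_kb_km_{k-1}^2. \tag{13}$$

**Step 3: the case $s\le2$.** For $0\le y\le1$, let $Z=\pm1$ have mean $y$. Then $m_{-1}=y$, and the right side of (13) equals $y^2\sum_{k\ge2\text{ even}}\lambda_kb_k$.

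By (11), $b_2\le1/3$. By (10), $\sum_{k\ge2}(k-1)b_k\le1$, so $\sum_{k\ge4}b_k\le(1-b_2)/3$. With (9),
$$\sum_{k\ge2\text{ even}}\lambda_kb_k\le\frac{27}{11}b_2+\frac9{49}(1-b_2)\le\frac9{11}+\frac6{49}<1 .$$
The family ends at $Z\equiv1$, so Step 1 completes this case.

**Step 4: the case $s\ge2$.** Now $q\le1/3$. For $0\le\varepsilon\le1/\sqrt2$, let $Z$ have mean $\varepsilon$ and take its values among the two roots of
$$z^2+\varepsilon z=1 .$$
The positive root lies in $[1/\sqrt2,1]$ and the negative root in $[-\sqrt2,-1]$. Hence $Z$ exists and $Z^2\le2<1/\tau_0$. At $\varepsilon=1/\sqrt2$ we have $Z\equiv1/\sqrt2$. Since $Z^{-1}=Z+\varepsilon$,
$$y=2\varepsilon,\qquad\mathbb E(Z^{-1}-Z)^2=\varepsilon^2 .$$

The recurrence $m_{j+2}=m_j-\varepsilon m_{j+1}$ gives
$$m_2=1-\varepsilon^2,\quad m_3=\varepsilon^3,\quad m_4=1-\varepsilon^2-\varepsilon^4,\quad m_6=1-3\varepsilon^4-\varepsilon^6 .$$
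Together with $Z^2\le2$, this yields $m_{2i}\le\max\{1,2^{i-3}\}$ for $i\ge1$.

The recurrence also gives $m_{2i+1}=\varepsilon(1-m_2-m_4-\dots-m_{2i})$. Hence $|m_{2i+1}|\le2^{i-2}\varepsilon$ for $i\ge2$. The same bound holds for $i=1$, because $\varepsilon^2\le1/2$.

Put $r_k=2^{k-3}+k-3$. We have shown that
$$m_{k-1}^2\le2^{k-6}\varepsilon^2\le\tfrac18r_k\varepsilon^2\qquad(k\ge4\text{ even}).$$
Next, $X^j-1-j(X-1)=(X-1)^2\sum_{i=1}^{j-1}(j-i)X^{i-1}$ and $(Z^2-1)^2=\varepsilon^2Z^2$. Therefore, for $j\ge2$,
$$\Delta_j=\varepsilon^2\sum_{i=1}^{j-1}(j-i)m_{2i}\le\varepsilon^2(2^{j-2}+j-2)=\varepsilon^2r_{j+1}.$$

Insert these bounds, (8) and (11) into (13), using $(1-q)(1+q)\le1$ for $k\ge3$. We obtain $R(Z)-\Lambda b_1\le\varepsilon^2(1+J(q))$, where
$$J(q)=2(1-q)+\frac5{14}+\frac32\sum_{k\ge4}\frac{r_k}{k!}\prod_{i=2}^{k-2}(1+iq).$$
The function $J$ is convex on $[0,1/3]$, and
$$J(0)=2+\frac5{14}+\frac32\Big(\frac{e^2-19/3}8+\frac{11}2-2e\Big)<2.66,$$
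$$J(\tfrac13)=\frac43+\frac5{14}+\frac32\cdot\frac98\sum_{k\ge4}\frac{(k+1)r_k}{3^k}=\frac43+\frac5{14}+\frac{37}{32}<2.85 .$$
So $R(Z)-\Lambda b_1\le3.85\,\varepsilon^2$, while $y^2=4\varepsilon^2$. Step 1 completes the proof. ∎

### 3.3 Proof of Proposition 5

**The inequality.** If $a_1=0$, then (7) follows from $M\ge|f(0)|=|a_0|$. In this case equality holds exactly when $a_k=0$ for all $k\ge1$.

Otherwise, replacing $f(t)$ by $\pm f(\pm t)$, we may assume $a_0\ge0$ and $a_1>0$. Take $Z$ from Lemma 6 with $y=\Lambda\sqrt{b_1}\,a_0/a_1$, and put
$$L=\mathbb E\big[Z^{-1}(1-\tau_0Z^2)^{-s/2}f(t_0Z)\big]=\sum_{k\ge0}\sqrt{b_k}\,m_{k-1}a_k .$$
Then $L^2\le M^2n(Z)$. By the choice of $y$ and the Cauchy–Schwarz inequality,
$$\begin{aligned}\Big(a_0^2+\frac{a_1^2}\Lambda\Big)(y^2+\Lambda b_1)&=(ya_0+\sqrt{b_1}\,a_1)^2=\Big(L-\sum_{k\ge2}\sqrt{b_k}\,m_{k-1}a_k\Big)^2\\&\le\Big(\frac{L^2}{n(Z)}+\sum_{k\ge2}\frac{a_k^2}{\lambda_k}\Big)R(Z)\le W\,R(Z).\end{aligned}$$
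Now (12) gives (7), with strict inequality if $a_0>0$.

**Necessary conditions for equality.** Suppose equality holds with $a_0=0$. Then $Z=\pm1$ with equal probabilities, and $n=n(Z)=(1-\tau_0)^{-s}$. Equality in Cauchy–Schwarz gives a number $c$ with
$$L=cn,\qquad a_k=-c\lambda_k\sqrt{b_k}\ \ (k\ge3\text{ odd}),\qquad a_k=0\ \ (k\text{ even}).$$
By (10), $\sqrt{b_1}\,a_1=c\big(n+\sum_{k\ge3\text{ odd}}\lambda_kb_k\big)=c\Lambda b_1$. Thus $a=ca^*$.

**Equality for $a^*$.** Let
$$P(\tau)=\Lambda s\tau-\sum_{k\ge3\text{ odd}}\lambda_kc_k\tau^k .$$
On $[0,1)$ we have $P(\tau)\le(1-\tau)^{-s}$, because $G\ge\Lambda s$. Also $\sum_{k\text{ odd}}c_k\tau^k\le\frac12(1-\tau)^{-s}$, so (8) gives $P(\tau)\ge-\frac47(1-\tau)^{-s}$.

For $a=a^*$, the function $f(t)=(1-t^2)^{s/2}P(t_0t)$ is odd. Since $(1-t^2)(1-t_0^2)\le(1-t_0t)^2$, we get for $0\le t<1$
$$f(t)^2\le(1-t^2)^s(1-t_0t)^{-2s}\le(1-\tau_0)^{-s},$$
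with equality at $t=t_0$. Hence
$$M^2=(1-\tau_0)^{-s}=P(\tau_0)=\frac{(a_1^*)^2}\Lambda-\sum_{k\ge2}\frac{(a_k^*)^2}{\lambda_k}.$$
This is equality in (7). ∎

## 4. Proofs of Theorem 1 and Corollary 3

Define
$$H(u)=\tfrac12\big(\|\nabla u\|^2+\|xu\|^2-D\|u\|^2\big)=\tfrac12\|\nabla u+xu\|^2 .$$
The second equality follows by integrating by parts along rays. With $u_\lambda=\lambda^{D/2}u(\lambda\,\cdot)$, we have
$$\delta(u)=\min_{\lambda>0}H(u_\lambda). \tag{14}$$
So a dilation-invariant lower bound for $H$ is also a lower bound for $\delta$. The splitting $u=u_{\rm rad}+u_\perp$ is orthogonal for $\|\cdot\|^2$ and for $H$.

**The radial part.** Let $\varphi_0$ be the positive multiple of $e^{-|x|^2/2}$ with norm 1, and let $\varphi_k=c_k^{-1/2}L_k^{(s-1)}(|x|^2)\varphi_0$. By the classical properties of Laguerre polynomials [9, Chapter V], the $\varphi_k$ form an orthonormal basis of the radial functions. They are eigenfunctions of $H$ with eigenvalues $2k$. Thus $H(u_{\rm rad})=2\sum ka_k^2$ when $u_{\rm rad}=\sum a_k\varphi_k$.

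The generating function $\sum_k L_k^{(s-1)}(X)t^k=(1-t)^{-s}e^{-Xt/(1-t)}$ shows that
$$g_t=(1-t^2)^{s/2}\sum_k\sqrt{c_k}\,t^k\varphi_k$$
is a unit vector proportional to $\exp\big(-\frac{1+t}{1-t}\frac{|x|^2}2\big)$. Every width occurs for some $t\in(-1,1)$. In the notation of Proposition 5, we therefore have $f(t)=\langle u,g_t\rangle$ and
$$d(u_{\rm rad},E)^2=\sum_k a_k^2-M^2 .$$
Hence (6) is equivalent to
$$H(u_{\rm rad})\ge2\theta\,d(u_{\rm rad},E)^2+2(K-\theta)\sum_{k\ge1}a_k^2. \tag{15}$$
The extremal $\sum a_k^*\varphi_k$ belongs to $S$, because its coefficients decay geometrically.

**The non-radial part.** The following lemma is standard; compare [5, Theorem 1.4].

**Lemma 7.** *The best constant in $H(v)\ge C\|v\|^2$, for $v\in S$ with $v_{\rm rad}=0$, is $C=\gamma$.*

*Proof.* On $\mathbb R$ this is the Hermite expansion of odd functions. On $(0,\infty)$ there is nothing to prove.

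Let $N\ge2$. By density we may take $v$ Lipschitz with compact support. Then $v=O(r)$ as $r=|x|\to0$. For $\eta\ge0$, integration by parts along rays gives
$$2H(v)-2\eta\|v\|^2=\Big\|\partial_rv+rv-\frac\eta rv\Big\|^2+\Big\|\frac{\nabla_Sv}r\Big\|^2-\eta(\eta+D-2)\Big\|\frac vr\Big\|^2 .$$
For $\eta=\gamma$ the right side is nonnegative, by the definition of $\mu$.

For $\eta>\gamma$, choose $Y$ with mean zero and Rayleigh quotient at most $\eta(\eta+D-2)$. The function $v=r^\eta e^{-r^2/2}Y$ belongs to $S$, by a cutoff argument. The identity holds for this $v$ and gives $H(v)\le\eta\|v\|^2$. ∎

**Proof of Theorem 1.** Use (15) with $\theta=K=\kappa_D$, together with Lemma 7 and (14). This gives (4), and hence $C_1\ge\min\{\gamma,2\kappa_D\}$.

If $v_{\rm rad}=0$, then $d(v,E)=\|v\|$ and $\delta(v)\le H(v)$. By Lemma 7, $\gamma$ is optimal in (4) and $C_1\le\gamma$.

The function $U$ is a nonzero multiple of $\sum a_k^*\varphi_k$. It is orthogonal to $\varphi_0$, so it is not a Gaussian, and
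$$0<\delta(U)\le H(U)=2\kappa_D\,d(U,E)^2\le\delta(U).$$
So $2\kappa_D$ is optimal in (4) and $C_1\le2\kappa_D$.

Finally, suppose that $\gamma>2\kappa_D$ and that equality holds in (1). Then (4) forces $u_\perp=0$. After a dilation we have $\delta(u)=H(u)$, and the equality cases of Proposition 5 identify $u$. ∎

**Proof of Corollary 3.** Write $u(r\omega)=v(\varrho,\omega)$ with $\varrho=r^{\sigma/2}$. In this proof $\|\cdot\|$ denotes the norm of $L^2(\varrho^{D-1}d\varrho\,d\omega)$. Then
$$\int\frac{|\nabla u|^2}{|x|^{2b}}=\frac\sigma2\Big(\|\partial_\varrho v\|^2+\frac4{\sigma^2}\Big\|\frac{\nabla_Sv}\varrho\Big\|^2\Big),$$
$$\int\frac{u^2}{|x|^{2a}}=\frac2\sigma\|\varrho v\|^2,\qquad\int\frac{u^2}{|x|^{a+b+1}}=\frac2\sigma\|v\|^2 .$$
So the left side of the CKN inequality is $\delta(v)$ in dimension $D$, with the angular energy multiplied by $4/\sigma^2$. The infimum on the right is $\frac2\sigma d(v,E)^2$.

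The proof of Theorem 1 applies with $\mu=4(N-1)/\sigma^2$, that is, with $\gamma=2\Gamma/\sigma$. Since $D\ge2$, the test functions can be cut off near the origin, logarithmically if $D=2$. Thus
$$C=\frac\sigma2\min\Big\{\frac{2\Gamma}\sigma,\ 2\kappa_D\Big\}=\min\{\Gamma,\sigma\kappa_D\}.\qquad∎$$

## 5. Proof of Theorem 2

We use the standard expansion in harmonics for the weight $x^A$ [10]. The spaces
$$V_{\ell,k}=\big\{h(x)L_k^{(s+\ell-1)}(|x|^2)e^{-|x|^2/2}:h\in\mathcal H_\ell\big\},\qquad\ell,k\ge0,$$
give an orthogonal decomposition of $L^2(\Sigma,x^Adx)$. The form $H$ is diagonal in this decomposition, with eigenvalue $\ell+2k$ on $V_{\ell,k}$. Harmonics of different degrees are orthogonal on $\Omega$.

We need three elementary facts.

* $\mathcal H_1$ is spanned by the unweighted variables. For full weights, $\mathcal H_\ell=0$ for all odd $\ell$.
* If $N\ge2$, then $\frac{x_1^2}{1+\alpha_1}-\frac{x_2^2}{1+\alpha_2}\in\mathcal H_2$.
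* If $N=1$, then $\mathcal H_\ell=0$ for $\ell\ge2$.

By Lemma 7, $\gamma$ is the least $\ell\ge1$ with $\mathcal H_\ell\ne0$. This gives the values of $\gamma$ in the table, and Theorem 1 gives those of $C_1$.

From now on we are in one of the cases (a)–(c). Put $\theta=\gamma/2$, $K=K_D(\theta)$ and $V=V_{0,0}\oplus V_{\gamma,0}$.

**Lower bound.** By (15),
$$H(u_{\rm rad})-\gamma\,d(u_{\rm rad},E)^2\ge(2K-\gamma)\,d(u_{\rm rad},V_{0,0})^2 .$$
The list of eigenvalues gives
$$H(u_\perp)-\gamma\|u_\perp\|^2\ge\eta\,d(u_\perp,V_{\gamma,0})^2,$$
with $\eta=1$ in case (a) and $\eta=2$ in cases (b) and (c). Adding the two inequalities,
$$H(u)-\gamma\,d(u,E)^2\ge\min\{\eta,2K-\gamma\}\,d(u,V)^2. \tag{16}$$
By (5), the minimum equals $1$ in case (a) and $2K-\gamma$ in cases (b) and (c).

For $u\in V$ we have $\delta(u)\le H(u)=\gamma\|u_\perp\|^2=\gamma\,d(u,E)^2$, so $V\subset F$. Together with (14) and (16), this shows that $F$ is exactly the union of the dilates of $V$. Then (14) and (16) give (2) with the constants in the table.

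**Optimality in (a).** Take $0\ne u\in V_{2,0}$. It is orthogonal to $F$, so $d(u,E)=d(u,F)=\|u\|$. Also $\delta(u)\le H(u)=2\|u\|^2$. Hence $C_2\le1$.

**Optimality in (b) and (c).** Let $u^*=\sum a_k^*\varphi_k$ be the extremal of Proposition 5 for the present $\theta$ and $K$, and let $f(t)=\langle u^*,g_t\rangle$. Choose a unit vector $\psi\in V_{\gamma,0}$ and put $u^{(T)}=u^*+T\psi$. Equality holds in (15) for $u^*$, and $a_0^*=0$. Therefore
$$\delta(u^{(T)})-\gamma\,d(u^{(T)},E)^2\le H(u^*)-\gamma\,d(u^*,E)^2=(2K-\gamma)\|u^*\|^2 .$$

A Gaussian integral shows that the projection of $\psi$ onto $\{hg_t:h\in\mathcal H_\gamma\}$ has squared norm $(1-t^2)^{s+\gamma}$. So
$$d(u^{(T)},F)^2=\inf_{|t|<1}\Big[\|u^*\|^2-f(t)^2+T^2\big(1-(1-t^2)^{s+\gamma}\big)\Big].$$
The function $f$ is bounded and continuous, with $f(0)=0$. Hence this infimum tends to $\|u^*\|^2$ as $T\to\infty$, and $C_2\le2K-\gamma$. ∎

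## 6. Proof of Theorem 4

**Lemma 8.** *Let $\Phi(\zeta)=\sum a_k\zeta^k/\sqrt{k!}$ be entire. Then*
$$Q:=|a_0|^2+\frac1e|a_1|^2-\Big(1-\frac2e\Big)|a_2|^2\le\sup_{\zeta\in\mathbb C}|\Phi(\zeta)|^2e^{-|\zeta|^2}.$$

*Proof.* We may assume that the supremum is 1. If $|a_0|=1$, then $0$ is a maximum point, so $a_1=0$ and $Q\le1$. Assume from now on that $|a_0|<1$.

For $r>0$, the function $\phi(\zeta)=e^{-r/2}\Phi(\sqrt r\,\zeta)=\sum\beta_k\zeta^k$ is bounded by 1 on the unit disc. Following Schur [12], write
$$\phi=\frac{\beta_0+\zeta\psi}{1+\overline{\beta_0}\,\zeta\psi},$$
where $\psi$ is holomorphic and $|\psi|\le1$. By the Schwarz–Pick lemma, $|\psi'(0)|\le v:=1-|\psi(0)|^2$.

Put $\beta=|\beta_0|$, $n=1-\beta^2$ and $X=\beta-(1+\beta)v$. Since $\beta_1=n\psi(0)$ and $\beta_2=n\big(\psi'(0)-\overline{\beta_0}\psi(0)^2\big)$, we have
$$|\beta_1|^2=n^2(1-v),\qquad|\beta_2|\ge nX .$$
Thus $|\beta_2|^2\ge n^2(2\eta X-\eta^2)$ for every $\eta\ge0$. With $c=2e-4$, it follows that
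$$Q=|a_0|^2+e^{r-1}\Big(\frac{|\beta_1|^2}r-\frac{c|\beta_2|^2}{r^2}\Big)\le|a_0|^2+e^{r-1}n^2\Big(\frac{1-v}r-\frac{c(2\eta X-\eta^2)}{r^2}\Big). \tag{17}$$

*Case $|a_0|^2\ge1/e$.* Choose $r\in(0,1]$ with $|a_0|^2=e^{-r}$, so that $\beta=e^{-r}$. Take $\eta=r/(2c(1+\beta))$. Since $1-v=(1+X)/(1+\beta)$, the terms in $X$ cancel, and (17) becomes
$$Q\le\beta+\frac{1-\beta}e\Big(\frac{2\sinh r}r+\frac{e^r-1}{4c}\Big).$$
The expression in parentheses increases with $r$ and is less than $2.65<e$ at $r=1$. So $Q\le1$.

*Case $|a_0|^2\le1/e$.* Take $r=1$, so that $|a_0|^2=e\beta^2$ and $\beta\le1/e$. Take $\eta=2\beta/3$. The coefficient of $v$ in the last parentheses of (17) is
$$-1+\tfrac43c\beta(1+\beta)<-0.03 .$$
So we may replace $v$ by 0, which gives
$$Q\le e\beta^2+n^2\big(1-\tfrac89c\beta^2\big)=1+\beta^2\big[e-2+\beta^2-\tfrac89c(1-\beta^2)^2\big].$$
The bracket increases with $\beta$ and is less than $0.86-0.95<0$ at $\beta=1/e$. So $Q\le1$. ∎

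**The inequality.** The distance to $\mathcal G$ is invariant under the maps $T_{a,\xi}$ and $u\mapsto u_\lambda$. By (14), it suffices to prove
$$d(u,\mathcal G)^2\le(1-1/e)\,H(u).$$

Let $\chi(z)$ be the normalized multiple of $e^{-|z|^2/2}$, with $\chi=1$ if there are no weighted variables. Write $u=v(y)\chi(z)+\tilde u$, where $\tilde u(y,\cdot)\perp\chi$. This splitting is orthogonal for $H$. Laguerre expansion in each weighted variable gives $H(\tilde u)\ge2\|\tilde u\|^2$. Since $2(1-1/e)>1$, it suffices to approximate $v\chi$ by Gaussians of the form $g(y)\chi(z)$.

Let $v_{\mathbf j}$, $\mathbf j\in\mathbb N_0^m$, be the Hermite coefficients of $v$, and put $n_k^2=\sum_{|\mathbf j|=k}|v_{\mathbf j}|^2$. Then $H(v\chi)=\sum kn_k^2$. The Bargmann transform [13]
$$B(\zeta)=\sum_{\mathbf j}v_{\mathbf j}\frac{\zeta^{\mathbf j}}{\sqrt{\mathbf j!}},\qquad\zeta\in\mathbb C^m,$$
satisfies $|B(\zeta)|e^{-|\zeta|^2/2}=|\langle v,g_\zeta\rangle|$, where $g_\zeta$ is a normalized, translated and modulated copy of $e^{-|y|^2/2}$.

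Choose a unit vector $\omega\in\mathbb C^m$ at which the linear part of $B$ has modulus $n_1$. The function $\Phi(\zeta)=B(\zeta\omega)$ of one variable has $|a_0|=n_0$ and $|a_1|=n_1$. By Cauchy–Schwarz, $|a_2|\le n_2$. Lemma 8 now gives
$$\|v\|^2-\sup_\zeta|\langle v,g_\zeta\rangle|^2\le\Big(1-\frac1e\Big)(n_1^2+2n_2^2)+\sum_{k\ge3}n_k^2\le\Big(1-\frac1e\Big)\sum_kkn_k^2 .$$
This proves the inequality.

**Optimality.** Let $m\ge2$ and $u=(y_1+iy_2)\varphi_0$. Then $\|u\|=1$ and $\delta^{\rm var}(u)\le H(u)=1$.

Let $g\in\mathcal G$ have norm 1, with $\bar g$ proportional to $T_{a,\xi}e^{-|x|^2/(2\lambda^2)}$. Put $X=(|a|^2+\lambda^2|\xi|^2)/(1+\lambda^2)$. Gaussian integration gives
$$|\langle\varphi_0,g\rangle|^2=\Big(\frac{2\lambda}{1+\lambda^2}\Big)^De^{-X},\qquad\langle y_j\varphi_0,g\rangle=\frac{a_j+i\lambda^2\xi_j}{1+\lambda^2}\,\langle\varphi_0,g\rangle .$$
By Cauchy–Schwarz,
$$|\langle u,g\rangle|^2\le\frac{(|a|+\lambda^2|\xi|)^2}{(1+\lambda^2)^2}\,e^{-X}\le Xe^{-X}\le\frac1e .$$
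Hence $d(u,\mathcal G)^2\ge1-1/e$. Since $\delta^{\rm var}(u)\le1$, the function $u$ gives equality in Theorem 4. ∎
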